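\documentclass[12pt]{article}
\usepackage{hyperref,cite,bm,amsmath,amssymb,a4wide}

\begin{document}

\title{\textbf{Resonant relaxation of the chiral imbalance in magnetars}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relaxation of the chiral imbalance of electrons in magnetized matter of a neutron star is studied. The one-loop spin splitting of the Landau levels at the Fermi surface is found in closed form. Pauli blocking cancels the Schwinger magnetic moment of ultrarelativistic electrons, but a residual term mixes the two helicities. Above a threshold field $B_*\approx7\times10^{13}\,\text{G}$, fixed by the electroweak electron-nucleon interaction, the right and left Fermi surfaces cross and the mixing becomes resonant. The kinetic equation then gives the helicity flip rate $\frac{25}{48}\alpha\,(m^2eB/\mu_e^3)(1-B_*^2/B^2)$, which is of first order in $\alpha$ and independent of the temperature. At $10^{15}\,\text{G}$ and $10^8\,\text{K}$ it exceeds the collisional rate by almost four orders of magnitude. The chiral magnetic current in a nonsuperconducting magnetar core is reduced by the same factor.
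\end{abstract}

\section{Introduction}

Magnetars are neutron stars (NS) with magnetic fields of $(10^{14}-10^{15})\,\text{G}$ and above~\cite{MerPonMel15}. One possible agent in the evolution of these fields is the chiral magnetic effect~\cite{OhnYam14,DvoSem15,SigLei16}. It requires an imbalance between right and left electrons. Since electrons are massive, the imbalance decays, and its decay rate $\Gamma_f$ decides whether the effect matters.

The rate due to Rutherford scattering off nondegenerate protons was found in Ref.~\cite{GraKapRed15}. Dvornikov~\cite{Dvo16} treated degenerate protons, included the electroweak electron-nucleon ($eN$) interaction, and obtained $\Gamma_f\propto\alpha^2T$. This law was recently rederived and applied in Refs.~\cite{SenVai25,HarSen26}. Hanai and Yamamoto~\cite{HanYam22} pointed out, for quark matter, that the recoil of a degenerate target leads to a $T^2$ law instead. In a hot electron-positron plasma the rate is of first order in $\alpha$~\cite{Boy21}, but the processes responsible need thermal photons, which are absent in cold dense matter.

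In all these works the helicity is flipped in collisions. The same assumption underlies the recent studies of protoneutron stars~\cite{SkoBel26} and of magnetar crusts~\cite{DehPon25,Deh26}. The magnetic field is left out of $\Gamma_f$ because a Dirac particle conserves its helicity in a magnetic field, so that the field enters only through radiative corrections~\cite{Dvo16}.

In the present work we show that these corrections give the dominant part of $\Gamma_f$ in a magnetar core. They make the spin precess relative to the momentum. The precession is coherent, and thus it is not suppressed by the Pauli principle as the collisions are. Our main result is the rate in Eq.~\eqref{eq:Gr}.

Several ingredients of this mechanism are known. The shift of the right and left Fermi surfaces in opposite directions along the field was discovered in Ref.~\cite{GorMirSho09} and studied in QED in Refs.~\cite{Gor13,Xia14}. Spin relaxation by a momentum dependent precession is due to D'yakonov and Perel'~\cite{DyaPer72}. Its enhancement near level crossings is familiar from spin hot spots in metals~\cite{FabDas98} and from the resonant spin-flavor precession of neutrinos~\cite{LimMar88}. The precession of chirality within a split pair of Landau levels in Dirac semimetals was considered in Ref.~\cite{ZrTe26}. To our knowledge, the helicity mixing term at the Fermi surface of a dense QED plasma and the flip rate it produces have not been calculated before.

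We proceed as follows. Sec.~\ref{sec:MOD} recalls the description of the chiral imbalance and lists the approximations. In Sec.~\ref{sub:SPLIT} we give the spin splitting. The kinetic equation is derived in Sec.~\ref{sub:KIN} and solved near the resonance in Sec.~\ref{sub:RES}. The application to magnetars is in Sec.~\ref{sec:MAG}, and Sec.~\ref{sec:CONCL} discusses the results. The self-energy is reduced to scalar integrals in Appendix~\ref{sec:SELF}, which are computed in Appendix~\ref{sec:INT}. Screening is considered in Appendix~\ref{sec:SCR}, the collision integral in Appendix~\ref{sec:COLL}, and the structure of the resonance in Appendix~\ref{sec:LAYER}.

\section{The chiral imbalance in dense matter\label{sec:MOD}}

We use the model of the NS core adopted in Ref.~\cite{Dvo16}. The matter consists of degenerate nonsuperfluid neutrons, protons of mass $M$, and electrons of mass $m$ and charge $-e$, with $e^2=4\pi\alpha$. In estimates we take the electron Fermi energy $\mu_e=125\,\text{MeV}$ and the neutron density $n_n=1.8\times10^{38}\,\text{cm}^{-3}$.

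Because of the $eN$ interaction, the energies of right and left electrons are $p+V_\mathrm{R,L}$, where~\cite{Dvo16}
\begin{equation}
  V_5=\frac{V_\mathrm{L}-V_\mathrm{R}}{2}\approx\frac{G_\mathrm{F}n_n}{2\sqrt2}=5.7\,\text{eV}.
\end{equation}
The imbalance $\mu_5=(\mu_\mathrm{R}-\mu_\mathrm{L})/2$ is defined by the total chemical potentials, which include $V_\mathrm{R,L}$. The Adler anomaly and the helicity flip give
\begin{equation}\label{eq:mu5}
  \frac{\mathrm{d}\mu_5}{\mathrm{d}t}=\frac{2\pi\alpha}{\mu_e^2}\,\mathbf{E}\cdot\mathbf{B}-\Gamma_f\mu_5 .
\end{equation}
The rate found in Ref.~\cite{Dvo16} is
\begin{equation}\label{eq:Gold}
  \Gamma_f=\frac{\alpha^2}{\pi}\left[\ln\frac{48\pi}{\alpha}-4\right]\frac{m^2MT}{\mu_e^3}=1.6\times10^{11}\,T_8\,\text{s}^{-1},
  \quad T_8=\frac{T}{10^8\,\text{K}}.
\end{equation}

We introduce the notation
\begin{equation}
  \epsilon=\frac{m}{\mu_e},\quad
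  \omega_c=\frac{eB}{\mu_e},\quad
  \omega_p^2=\frac{4\alpha}{3\pi}\mu_e^2,\quad
  q_\mathrm{D}^2=\frac{4\alpha}{\pi}\mu_e(M+\mu_e).
\end{equation}
Here $\omega_p=7\,\text{MeV}$ is the plasma frequency and $q_\mathrm{D}=35\,\text{MeV}$ is the screening momentum. We work to first order in $\mu_5$ and to leading order in $\epsilon$ and $q_\mathrm{D}/\mu_e$. We also assume that
\begin{equation}\label{eq:cond}
  V_5,\ \alpha\omega_c\ll T\ll\omega_p,\ q_\mathrm{D}\mu_e/M,
  \qquad \omega_c\ll\omega_p,
  \qquad \omega_c\lesssim2\pi^2T.
\end{equation}
The last condition means that quantum oscillations are thermally damped, and we keep only the nonoscillating part of each quantity. Eq.~\eqref{eq:cond} holds up to $B\sim10^{15}\,\text{G}$ at $T=10^8\,\text{K}$ and up to $B\sim10^{16}\,\text{G}$ at $T=10^9\,\text{K}$.

\section{Helicity flip in a magnetized plasma\label{sec:FLIP}}

In this section we first find the Hamiltonian which acts on the spin of an electron at the Fermi surface. Then we add collisions and calculate $\Gamma_f$.

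\subsection{Spin splitting of the Landau levels\label{sub:SPLIT}}

Let $\mathbf{B}$ be directed along the $z$ axis. At the tree level, each excited Landau level with a given $p_z$ contains two states of opposite helicity. They are split by $2V_5$ but do not mix. We label the pair by its energy and by $x=\cos\theta=p_z/p$, and write $s=\sin\theta$.

The electron self-energy acts within the pair as a $2\times2$ matrix. To first order in $\alpha$ and $B$, the spin dependent part of the Hamiltonian is
\begin{equation}\label{eq:H}
  H_\mathrm{spin}=\frac12\left[\Delta(x)\,\sigma_3+\Omega_\perp s\,\sigma_1\right],
  \quad
  \Delta(x)=\Omega_\parallel x-2V_5 .
\end{equation}
The axis 3 is along $\mathbf{n}=\mathbf{p}/p$, so that $\sigma_3$ is the helicity. The axis 1 is along the component of $\mathbf{B}$ perpendicular to $\mathbf{n}$. In Appendices~\ref{sec:SELF} and~\ref{sec:INT} we obtain, for an arbitrary Fermi velocity $v$,
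\begin{equation}\label{eq:Omv}
  \Omega_\parallel=\frac{\alpha}{2\pi}\frac{eB}{\mu_e}\left(1+\frac2v\right),
  \quad
  \Omega_\perp=\frac{\alpha}{2\pi}\frac{eB}{m}\left(1+\frac2v-3v\right).
\end{equation}
In each bracket the first term is the contribution of the Schwinger moment. The remaining terms come from the Fermi sea.

Eq.~\eqref{eq:Omv} can be checked at $v\ll1$, where both frequencies tend to $(\alpha/\pi v)\,eB/m$. In the Fermi liquid theory~\cite{BayPet91}, the spin splitting exceeds the cyclotron frequency by $(F_1^s/3-F_0^a)\,eB/m$ to first order in the interaction. For the Coulomb exchange one has
\begin{equation}
  \frac{F_1^s}{3}-F_0^a=\frac{mp}{2\pi^2}\int\frac{\mathrm{d}\cos\Theta}{2}\,\frac{e^2(1-\cos\Theta)}{2p^2(1-\cos\Theta)}=\frac{\alpha}{\pi v},
\end{equation}
in agreement with Eq.~\eqref{eq:Omv}.

The last bracket in Eq.~\eqref{eq:Omv} equals $(1-v)(2+3v)/v$ and vanishes at $v\to1$. The Schwinger moment of a fast electron is built up by nearly collinear virtual photons. An electron at the Fermi surface cannot emit them, since the intermediate states are occupied. Substituting $1-v\approx\epsilon^2/2$, we get
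\begin{equation}\label{eq:Om}
  \Omega_\parallel=\frac{3\alpha}{2\pi}\,\omega_c,
  \quad
  \Omega_\perp=\frac{5\alpha}{4\pi}\,\epsilon\,\omega_c .
\end{equation}
The use of the vacuum anomalous moment would overestimate $\Omega_\perp$ by the factor $2/5\epsilon^2\approx2\times10^4$. Screening changes Eq.~\eqref{eq:Om} only at higher order, even though $m\ll\omega_p$; see Appendix~\ref{sec:SCR}.

The term with $\Omega_\parallel$ describes the chiral asymmetry of the Fermi surface~\cite{GorMirSho09,Gor13,Xia14}. The term with $\Omega_\perp$ violates the conservation of helicity.

\subsection{Kinetics of the chiral imbalance\label{sub:KIN}}

Since the two helicities mix, we describe electrons by a spin density matrix,
\begin{equation}
  \hat f=f\big(\hat E-\mu_e-\bm{\phi}\cdot\bm{\sigma}\big),
  \quad
  u=\phi_3,\quad w=\phi_1+\mathrm{i}\phi_2 .
\end{equation}
Here $f$ is the Fermi function and $\hat E$ is the quasiparticle energy, which includes Eq.~\eqref{eq:H}. The function $u(x)$ is the imbalance on a given Landau orbit, and $w(x)$ is the coherence between the helicities. We have $\mu_5=\langle u\rangle$, where $\langle\dots\rangle=\frac12\int_{-1}^1\dots\mathrm{d}x$.

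The cyclotron motion rotates $\mathbf{p}$ and the spin together, and drops out for axially symmetric states. The commutator with Eq.~\eqref{eq:H} gives $\dot{\bm{\phi}}=\bm{\Omega}\times\bm{\phi}$ with $\bm{\Omega}=(\Omega_\perp s,0,\Delta)$. As $\bm{\phi}$ measures the deviation from the local equilibrium, the molecular field produced by $\bm{\phi}$ only renormalizes the time derivative at relative order $\alpha$~\cite{BayPet91}.

A collision changes the energy of an electron by $\sim T$ but deflects it only slightly. Hence the energy relaxes much faster than the direction, $\bm{\phi}$ is independent of the energy, and collisions reduce to a diffusion on the Fermi sphere. Using the collision integral from Appendix~\ref{sec:COLL}, we obtain
\begin{align}
  \dot u&=D\,\partial_x(s^2\partial_xu)-\Gamma_cu+\Omega_\perp s\,\mathrm{Im}\,w,\label{eq:u}\\
  \dot w&=(\mathrm{i}\Delta-\mathcal{C})w-\mathrm{i}\Omega_\perp s\,u,
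  \quad
  \mathcal{C}=-D\left(\partial_xs^2\partial_x-\frac{x^2}{s^2}\right)+2D_t .\label{eq:w}
\end{align}
The diffusion coefficient $D=D_l+D_t$ contains the contributions of longitudinal and transverse plasmons,
\begin{equation}\label{eq:D}
  D_l=\frac{\pi^2\alpha^2(M^2+\mu_e^2)T^2}{6\mu_e^2q_\mathrm{D}},
  \quad
  D_t=\frac{2^{2/3}}{3}\,\Gamma\!\left(\tfrac83\right)\zeta\!\left(\tfrac53\right)\frac{(\alpha T)^{5/3}}{\mu_e^{2/3}} .
\end{equation}
These are the known transport rates of degenerate matter~\cite{BayPetPin69,HeiPet93}. The collisional flip rate is
\begin{equation}\label{eq:Gc}
  \Gamma_c=2\epsilon^2D_l=\frac{\pi^2\alpha^2m^2(M^2+\mu_e^2)T^2}{3\mu_e^4q_\mathrm{D}} .
\end{equation}
It has the $T^2$ form noted in Ref.~\cite{HanYam22} and agrees parametrically with the estimate in Ref.~\cite{DvoSem15}. Eq.~\eqref{eq:Gold} differs from it because the proton recoil was neglected there. That approximation needs $q_\mathrm{D}\mu_e/M\ll T$, whereas $q_\mathrm{D}\mu_e/M\approx5\,\text{MeV}$.

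The precession conserves $\langle u^2+|w|^2\rangle$ and collisions decrease it. Therefore the system relaxes to $\mu_\mathrm{R}=\mu_\mathrm{L}$, as was found in Ref.~\cite{Dvo16} for $B=0$.

At $\epsilon=0$ the quantity $\langle u\rangle$ is conserved, and $u=\text{const}$, $w=0$ is a stationary solution. To first order in $\epsilon$, Eq.~\eqref{eq:w} gives $w=-\mathrm{i}\Omega_\perp u\,(\mathcal{C}-\mathrm{i}\Delta)^{-1}s$. Averaging Eq.~\eqref{eq:u} over $x$, we get the rate to order $\epsilon^2$,
\begin{equation}\label{eq:Gf}
  \Gamma_f=\Gamma_c+\Gamma_B,
  \quad
  \Gamma_B=\Omega_\perp^2\,\mathrm{Re}\left\langle s\,(\mathcal{C}-\mathrm{i}\Delta)^{-1}s\right\rangle .
\end{equation}

The eigenfunctions of $\mathcal{C}$ are the associated Legendre functions $P_l^1(x)$ with $l\geq1$, and the eigenvalues are $\nu_l=D[l(l+1)-1]+2D_t$. In this basis $x$ is tridiagonal, and its squared off-diagonal elements are $b_l=l(l+2)/[(2l+1)(2l+3)]$. Since $s\propto P_1^1$ and $\langle s^2\rangle=2/3$, we find
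\begin{equation}\label{eq:CF}
  \Gamma_B=\frac23\,\Omega_\perp^2\,\mathrm{Re}\,
  \cfrac{1}{\nu_1+2\mathrm{i}V_5+\cfrac{b_1\Omega_\parallel^2}{\nu_2+2\mathrm{i}V_5+\cfrac{b_2\Omega_\parallel^2}{\nu_3+2\mathrm{i}V_5+\dots}}}\;.
\end{equation}
Eq.~\eqref{eq:CF} holds for any relation between $\Omega_\parallel$, $V_5$, and $D$, as long as $\Gamma_B\ll D$. In a weak field it reduces to the D'yakonov-Perel' form,
\begin{equation}\label{eq:DP}
  \Gamma_B=\frac23\,\frac{\Omega_\perp^2\nu_1}{\nu_1^2+4V_5^2},
  \quad
  \Omega_\parallel\ll|\nu_1+2\mathrm{i}V_5| .
\end{equation}

\subsection{Resonant relaxation\label{sub:RES}}

In the NS core collisions are rare. For instance, $D\approx0.02\,\text{eV}$ at $T=10^8\,\text{K}$, whereas $\Omega_\parallel=165\,\text{eV}$ at $B=10^{15}\,\text{G}$. The rate then depends on whether $\Delta(x)$ has a zero. The zero lies at
\begin{equation}\label{eq:Bstar}
  x_0=\frac{B_*}{B},
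  \quad
  eB_*=\frac{4\pi}{3\alpha}\,\mu_eV_5=\frac{\sqrt2\,\pi}{3\alpha}\,G_\mathrm{F}n_n\mu_e .
\end{equation}
Geometrically, the right and left Fermi spheres have radii which differ by $2V_5$ and centers which are separated by $\Omega_\parallel$. For $B<B_*$ one sphere lies inside the other. For $B>B_*$ they intersect along the circle $x=x_0$.

Well below the threshold, Eq.~\eqref{eq:DP} gives $\Gamma_B=\frac{25}{54}\epsilon^2\nu_1(B/B_*)^2$, which is a small correction to $\Gamma_c$. Above it, we can let $\mathcal{C}\to+0$ in Eq.~\eqref{eq:Gf}, so that $\mathrm{Re}\,(\mathcal{C}-\mathrm{i}\Delta)^{-1}\to\pi\delta(\Delta)$. Hence $\Gamma_B\to\Gamma_r=\pi\Omega_\perp^2(1-x_0^2)/2\Omega_\parallel$. With Eq.~\eqref{eq:Om}, this is
\begin{equation}\label{eq:Gr}
  \boxed{\;\Gamma_r=\frac{25}{48}\,\alpha\,\frac{m^2eB}{\mu_e^3}\left(1-\frac{B_*^2}{B^2}\right),\quad B>B_* .\;}
\end{equation}
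Collisions have dropped out. In Appendix~\ref{sec:LAYER} we show that they fix the width $\delta$ of the resonance in $x$ but not its integrated strength. This is true for any small angle scattering law, so that Eq.~\eqref{eq:Gr} does not rely on the diffusion approximation. One needs
\begin{equation}\label{eq:width}
  \epsilon\ll\delta\ll1-x_0,
  \quad
  \delta\sim\left[D(1-x_0^2)/\Omega_\parallel\right]^{1/3}.
\end{equation}
At $10^{15}\,\text{G}$ and $10^8\,\text{K}$ we have $\epsilon=0.004$ and $\delta\approx0.05$. Close to the threshold, where the second inequality fails, Eq.~\eqref{eq:CF} should be used.

If $\Gamma_r$ is comparable with $D$, the resonance depletes the imbalance near $x_0$ faster than diffusion restores it. We can go beyond the expansion in $\epsilon$ to include this effect. Eliminating $w$ with the help of Appendix~\ref{sec:LAYER}, we reduce Eq.~\eqref{eq:u} to
\begin{equation}\label{eq:sink}
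  \dot u=D\,\partial_x(s^2\partial_xu)-\Gamma_cu-2\Gamma_r\,\delta(x-x_0)\,u .
\end{equation}
Its slowest mode is regular at the poles and continuous at $x_0$. Thus $u\propto P_j(x)P_j(-x_0)$ for $x>x_0$ and $u\propto P_j(-x)P_j(x_0)$ for $x<x_0$, where $P_j$ is the Legendre function. The Wronskian of $P_j(-x)$ and $P_j(x)$ is $2\sin(\pi j)/\pi s^2$. Matching the jump of the derivative, we get
\begin{equation}\label{eq:Leg}
  \Gamma_B=Dj(j+1),
  \quad
  D\sin\pi j=\pi\Gamma_r\,P_j(x_0)P_j(-x_0),
\end{equation}
where $j$ is the smallest positive root. For $\Gamma_r\ll D$ we use $P_j(x)\approx1+j\ln[(1+x)/2]$ and find
\begin{equation}\label{eq:series}
  \frac{1}{\Gamma_B}\approx\frac{1}{\Gamma_r}+\frac1D\left[\ln\frac{4}{1-x_0^2}-1\right].
\end{equation}
For $\Gamma_r\gg D$ and $B\gg B_*$ the root tends to $j=1$, and $\Gamma_B\to2D$. In this limit the imbalance decays at the transport collision rate, with no suppression by the electron mass.

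\section{Chiral magnetic current in magnetars\label{sec:MAG}}

For the parameters of Sec.~\ref{sec:MOD}, the formulas above give
\begin{gather}
  B_*=6.9\times10^{13}\,\text{G},
  \quad
  \Gamma_r=4.6\times10^{12}\,\text{s}^{-1}\,\frac{B}{10^{15}\,\text{G}}\left(1-\frac{B_*^2}{B^2}\right),\notag\\
  \Gamma_c=5.4\times10^{8}\,T_8^2\,\text{s}^{-1},
  \quad
  D=\left(1.6\,T_8^2+1.0\,T_8^{5/3}\right)\times10^{13}\,\text{s}^{-1}.
\end{gather}
Thus ordinary pulsars lie below the threshold and magnetars lie above it.

The electric current is $\mathbf{J}=\sigma_\mathrm{cond}\mathbf{E}+(2\alpha/\pi)\mu_5\mathbf{B}$. In Refs.~\cite{DvoSem15,Dvo16} it contained $\mu_5+V_5$ in place of $\mu_5$. The $V_5$ term would be a current flowing in equilibrium, and such a current is known to cancel~\cite{Vil80,Dvo16b,KapRedSen17}. We therefore omit it. The results of Sec.~\ref{sec:FLIP} do not depend on this point.

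The field evolves much more slowly than $\mu_5$, so we can set $\dot\mu_5=0$ in Eq.~\eqref{eq:mu5}. The anomalous current then adds the term~\cite{SonSpi13}
\begin{equation}
  \sigma_5=\frac{\alpha\omega_c^2}{\pi\Gamma_f}
\end{equation}
to the conductivity along $\mathbf{B}$. With a collisional rate, $\sigma_5$ grows as $B^2$ and increases as the star cools. With Eq.~\eqref{eq:Gr}, for $\Gamma_c\ll\Gamma_r\ll D$, we obtain instead
\begin{equation}\label{eq:s5}
  \sigma_5=\frac{48}{25\pi}\,\frac{\mu_e\,eB}{m^2}\left(1-\frac{B_*^2}{B^2}\right)^{-1}.
\end{equation}
This quantity is independent of $T$, and it is linear in $B$ at $B\gg B_*$.

The fraction of the field aligned current carried by the chiral magnetic effect is $\eta=\sigma_5/(\sigma_\mathrm{cond}+\sigma_5)$. The same fraction fixes the largest unstable wave number, $2\alpha\mu_5/\pi=\eta\,\mathbf{B}\cdot(\nabla\times\mathbf{B})/B^2$; cf.\ Ref.~\cite{Deh26}. Table~\ref{tab:rates} lists $\eta$ for the Drude estimate $\sigma_\mathrm{cond}\approx\omega_p^2/2D$.

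\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
$T$, K & $B$, G & $\Gamma_c$, s$^{-1}$ & $\Gamma_B$, s$^{-1}$ & $\eta$ with $\Gamma_c$ only & $\eta$ with $\Gamma_c+\Gamma_B$\\
\hline
$10^8$ & $10^{14}$ & $5\times10^{8}$ & $2.4\times10^{11}$ & $1\times10^{-4}$ & $2\times10^{-7}$\\
$10^8$ & $10^{15}$ & $5\times10^{8}$ & $4.3\times10^{12}$ & $1\times10^{-2}$ & $1\times10^{-6}$\\
$10^9$ & $10^{15}$ & $5\times10^{10}$ & $4.5\times10^{12}$ & $8\times10^{-3}$ & $1\times10^{-4}$\\
$10^9$ & $10^{16}$ & $5\times10^{10}$ & $4.5\times10^{13}$ & $0.5$ & $1\times10^{-3}$\\
\hline
\end{tabular}
\caption{The flip rates from Eqs.~\eqref{eq:Gc} and~\eqref{eq:series}, and the fraction $\eta$ of the current carried by the chiral magnetic effect.\label{tab:rates}}
\end{table}

With collisions alone, one would conclude that the chiral magnetic current competes with the ohmic one in the core at $B\sim10^{16}\,\text{G}$. The resonance keeps $\eta\lesssim10^{-3}$ in all the cases listed. In each of them $\Gamma_B$ also exceeds the rate in Eq.~\eqref{eq:Gold}.

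\section{Conclusion\label{sec:CONCL}}

We have calculated the helicity flip rate of degenerate electrons in the presence of both a magnetic field and the electroweak $eN$ interaction. The calculation is based on the one-loop spin Hamiltonian, Eqs.~\eqref{eq:H} and~\eqref{eq:Omv}. The rate is given by Eqs.~\eqref{eq:Gf} and~\eqref{eq:CF} to order $m^2$, and by Eq.~\eqref{eq:Leg} when the resonance depletes the distribution.

The main difference from Refs.~\cite{Dvo16,SenVai25,HarSen26} is that, in a magnetar, the imbalance relaxes mostly by precession. The rate in Eq.~\eqref{eq:Gr} is of first order in $\alpha$ and linear in $B$ at $B\gg B_*$, and it does not decrease with the temperature as long as $\Gamma_r\ll D$. The potential $V_5$, which drops out of the collisional rate, sets the threshold of this process.

Our results are of the leading order in perturbation theory. The omitted terms are estimated by power counting. The expansion parameter is $(q_\mathrm{D}/\mu_e)^2\ln(\mu_e/q_\mathrm{D})\sim0.1$ for $\Omega_{\parallel,\perp}$, and $q_\mathrm{D}/\mu_e\sim0.3$ for $D$ and $\Gamma_c$. We have not considered a large imbalance, strongly quantizing fields, or superconducting protons. The crust, studied in Refs.~\cite{DehPon25,Deh26}, also needs a separate treatment, since collisions are much more frequent there and the numbers in Table~\ref{tab:rates} do not apply.

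\appendix

\section{Self-energy of an electron in a weak magnetic field\label{sec:SELF}}

In this Appendix we express $\Omega_{\parallel,\perp}$ through scalar integrals. The potentials $V_\mathrm{L,R}\ll\mu_e$ can be omitted here. The Dirac Hamiltonian is $H_0=\gamma^5\bm{\Sigma}\cdot\bm{\pi}+\gamma^0m$, where $\bm{\pi}=-\mathrm{i}\nabla+e\mathbf{A}$. We shall need the identity
\begin{equation}\label{eq:P2}
  \mathcal{P}^2\equiv(\bm{\Sigma}\cdot\bm{\pi})^2=\bm{\pi}^2+e\bm{\Sigma}\cdot\mathbf{B}.
\end{equation}

We represent operators by their Weyl symbols in $\bm{\pi}$. Up to $O(B^2)$, the symbol of a function of $\bm{\pi}^2$ is the same function of $p^2$, and the symbol of an anticommutator is the anticommutator of the symbols. Writing $G=(z-H_0)^{-1}=\frac12\{z+H_0,(z^2-H_0^2)^{-1}\}$, we get
\begin{equation}\label{eq:G}
  G(z,\mathbf{p})=\frac{z+\gamma^5\bm{\Sigma}\cdot\mathbf{p}+\gamma^0m}{d}
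  +\frac{e}{d^2}\left[(z+\gamma^0m)\bm{\Sigma}\cdot\mathbf{B}+\gamma^5\mathbf{p}\cdot\mathbf{B}\right],
\end{equation}
where $d=z^2-p^2-m^2$.

In the Feynman gauge, the one-loop correction to $H_0$ is
\begin{equation}
  \delta H=-e^2\int_K\frac{G'-\gamma^5\Sigma_iG'\gamma^5\Sigma_i}{K^2},
  \quad
  \int_K=T\sum_{k_4}\int\frac{\mathrm{d}^3k}{(2\pi)^3}.
\end{equation}
Here $G'=G(z',\mathbf{p}')$, $z'=z+\omega$, $\mathbf{p}'=\mathbf{p}+\mathbf{k}$, $\omega=\mathrm{i}k_4$, and $K^2=k^2-\omega^2+\lambda^2$. The photon mass $\lambda$ is a regulator. The contraction in the numerator multiplies the matrices $1$, $\gamma^5\bm{\Sigma}$, $\gamma^0$, $\bm{\Sigma}$, $\gamma^0\bm{\Sigma}$, $\gamma^5$ by $-2$, $2$, $4$, $2$, $0$, $-2$, respectively. Hence
\begin{equation}
  \delta H=F_0+F_1\gamma^5\bm{\Sigma}\cdot\mathbf{p}+F_2\gamma^0m
  -e\left[F_3\bm{\Sigma}\cdot\mathbf{B}+F_4\gamma^5\mathbf{p}\cdot\mathbf{B}\right],
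\end{equation}
where
\begin{equation}\label{eq:F}
  (F_0,F_1,F_2)=2e^2\int_K\frac{(z',\,-r,\,-2)}{K^2d'},
  \quad
  F_3=\frac{\partial F_0}{\partial m^2},
  \quad
  F_4=\frac{\partial F_1}{\partial m^2}.
\end{equation}
We have defined $d'=z'^2-p'^2-m^2$ and $r=\mathbf{p}\cdot\mathbf{p}'/p^2=1+k_\parallel/p$, with $k_\parallel=\mathbf{k}\cdot\mathbf{n}$.

The functions $F_i$ stand for functions of $\bm{\pi}^2$, whereas the Landau states are eigenstates of $\mathcal{P}^2$. By Eq.~\eqref{eq:P2}, $F_i(\bm{\pi}^2)=F_i(\mathcal{P}^2)-eF_i'\,\bm{\Sigma}\cdot\mathbf{B}$, where $F_i'=\partial F_i/\partial p^2$ at fixed $z$. These derivative terms cancel the infrared singularities which $F_{3,4}$ have on the Fermi surface; cf.\ Ref.~\cite{Gor13}.

Within a degenerate pair of energy $E$, any operator $X$ can be replaced by $\{H_0,X\}/2E$. In particular, $\gamma^0\to m/E$ and $\gamma^5\bm{\Sigma}\cdot\bm{\pi}\to p^2/E$ exactly, so that the terms with $F_i(\mathcal{P}^2)$ do not split the pair. The terms linear in $B$ are projected as
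\begin{gather}
  \bm{\Sigma}\cdot\mathbf{B}\to B\left(x\sigma_3+\frac mE s\sigma_1\right),
  \quad
  \gamma^5\mathbf{p}\cdot\mathbf{B}\to B\frac{p^2}{E}x\sigma_3,\notag\\
  \gamma^0\bm{\Sigma}\cdot\mathbf{B}\to B\left(\frac mE x\sigma_3+s\sigma_1\right).
\end{gather}
This gives Eq.~\eqref{eq:H} with $\Omega_{\parallel,\perp}=-2eB\,c_{\parallel,\perp}$, where
\begin{equation}\label{eq:c}
  c_\parallel=F_0'+F_3+\frac{p^2}{E}(F_1'+F_4)+\frac{m^2}{E}F_2',
  \quad
  c_\perp=\frac mE(F_0'+F_3)+mF_2',
\end{equation}
at $z=E=\sqrt{p^2+m^2}$. The ultraviolet divergent parts of $F_i$ are independent of $p$ and do not contribute. Using $\partial_{p^2}(1/d')=r/d'^2$ and $\partial_{p^2}r=-k_\parallel/2p^3$, we obtain
\begin{align}\label{eq:cint}
  c_\parallel&=2e^2\int_K\frac{1}{K^2}\left[\frac{(1+r)(z'-p^2r/E)-2m^2r/E}{d'^2}+\frac{k_\parallel}{2pE\,d'}\right],\notag\\
  c_\perp&=2e^2\frac mE\int_K\frac{2\omega-(E-\omega)k_\parallel/p}{K^2d'^2}.
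\end{align}
All the numerators vanish at $\omega=\mathbf{k}=0$.

\section{Calculation of the integrals\label{sec:INT}}

In this Appendix we evaluate Eq.~\eqref{eq:c} at $T\to0$. The frequency sum splits into a vacuum part and a medium part. We put $\kappa=\alpha/2\pi$.

In the vacuum part of Eq.~\eqref{eq:cint} we combine the denominators with a Feynman parameter $\xi$ and shift $\omega\to\omega-\xi E$, $k_\parallel\to k_\parallel-\xi p$. In $c_\parallel$, the term quadratic in the shifted momentum cancels the term with $1/d'$. The result is
\begin{equation}\label{eq:vac}
  c_\perp^\mathrm{vac}=\frac Em\,c_\parallel^\mathrm{vac}
  =-\kappa m\int_0^1\frac{\xi^2(1-\xi)\,\mathrm{d}\xi}{\xi^2m^2+(1-\xi)\lambda^2}
  \;\xrightarrow{\lambda\to0}\;-\frac{\kappa}{2m},
\end{equation}
which is the Schwinger moment.

In the medium part of Eq.~\eqref{eq:F}, the sum replaces $1/d'$ by $\theta(\mu_e-E')/2E'$ and sets $z'=E'=\sqrt{p'^2+m^2}$. After the angular integration,
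\begin{equation}\label{eq:Fmed}
  (F_0,F_1,F_2)^\mathrm{med}=\frac\kappa p\int_m^{\mu_e}\mathrm{d}E'
  \left(E'L,\;-\frac{SL-4pp'}{2p^2},\;-2L\right),
\end{equation}
where
\begin{equation}
  L=\ln\frac{K_+}{K_-},\quad
  K_\pm=(p\pm p')^2-\omega^2+\lambda^2,\quad
  S=\frac{K_++K_-}{2},\quad
  \omega=E'-z .
\end{equation}
The integrands vanish at $p'=0$, so that $\partial/\partial m^2$ acts on them as $-\partial/\partial p'^2$. Denoting $\partial_-=\partial_{p^2}-\partial_{p'^2}$, we get
\begin{align}\label{eq:cmed}
  c_\parallel^\mathrm{med}&=\kappa\int_m^{\mu_e}\mathrm{d}E'
  \left[E'\partial_-\frac Lp-\frac{2m^2}{E}\partial_{p^2}\frac Lp-\frac{p^2}{2E}\partial_-\frac{SL-4pp'}{p^3}\right],\notag\\
  c_\perp^\mathrm{med}&=\frac{\kappa m}{E}\int_m^{\mu_e}\mathrm{d}E'
  \left[E'\partial_-\frac Lp-2E\,\partial_{p^2}\frac Lp\right].
\end{align}

At $z=E$ and $\lambda=0$ we have $S=2(EE'-m^2)$, $K_+K_-=4m^2\omega^2$, and
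\begin{equation}
  \partial_-S=0,\quad
  \partial_{p^2}L=\frac{p'E}{p\,m^2\omega},\quad
  \partial_{p'^2}L=-\frac{pE'}{p'm^2\omega}.
\end{equation}
The poles at $\omega=0$ cancel in Eq.~\eqref{eq:cmed}, which justifies taking $\lambda\to0$ under the integral sign. We find
\begin{align}
  c_\parallel^\mathrm{med}&=\kappa\int_m^{\mu_e}\mathrm{d}E'
  \left[\frac{(2EE'-m^2)L}{2Ep^3}-\frac{EE'+E^2+2p'^2}{Ep^2p'}\right],\notag\\
  c_\perp^\mathrm{med}&=\frac{\kappa m}{E}\int_m^{\mu_e}\mathrm{d}E'
  \left[\frac{Ep'^2-m^2(E+E')}{m^2p^2p'}-\frac{(E'-2E)L}{2p^3}\right].
\end{align}
Now we set $E=\mu_e$ and $y=\ln[(E+p)/m]$. The required integrals are
\begin{gather}
  \int\frac{\mathrm{d}E'}{p'}=y,\quad
  \int\frac{E'\mathrm{d}E'}{p'}=p,\quad
  \int p'\mathrm{d}E'=\frac{Ep-m^2y}{2},\notag\\
  \int L\,\mathrm{d}E'=2py,\quad
  \int E'L\,\mathrm{d}E'=p(p+Ey).
\end{gather}
The last two follow by parts from $\mathrm{d}L/\mathrm{d}E'=-2p/(p'\omega)$. All the terms with $y$ cancel, and
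\begin{equation}\label{eq:cfin}
  c_\parallel^\mathrm{med}=-\frac\kappa p,
  \quad
  c_\perp^\mathrm{med}=\frac{\kappa}{2m}\,\frac{E^2-3m^2}{Ep}.
\end{equation}
The sum of Eqs.~\eqref{eq:vac} and~\eqref{eq:cfin} gives Eq.~\eqref{eq:Omv}.

In NS the effective photon mass is larger than $m$. It is therefore important to repeat the calculation in the opposite order of limits, $m\ll\lambda\ll\mu_e$. In units $\mu_e=1$, with $t=E'$ and $L=\ln(1+4t/\lambda^2)$, Eqs.~\eqref{eq:vac} and~\eqref{eq:cmed} become
\begin{align}\label{eq:check}
  \frac{c_\parallel}{\kappa}&=\int_0^1\mathrm{d}t\left[\left(t+\tfrac34\lambda^2\right)L-3t-\frac{2(1-t^2)}{4t+\lambda^2}\right]\to-\frac32,\notag\\
  \frac{c_\perp}{\kappa m}&=-\frac{1}{3\lambda^2}+\int_0^1\mathrm{d}t\left[\frac{(1-t)^2}{\lambda^2}+\frac{(1+t)(t-3)}{4t+\lambda^2}+\frac{2-t}{2}L\right]\to-\frac54 .
\end{align}
Both $1/\lambda^2$ and $\ln\lambda$ cancel, and we recover Eq.~\eqref{eq:Om}. Thus the two limits commute.

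\section{Influence of the screening\label{sec:SCR}}

In this Appendix we estimate the corrections to Eq.~\eqref{eq:Om} from the actual photon propagator in the plasma. Up to gauge terms, it is the Feynman propagator with $1/K^2\to1/(K^2+\Pi_t)$, plus the density-density interaction
\begin{equation}
  \mathcal{U}=\frac{K^2}{k^2}\left[\frac{1}{K^2+\Pi_l}-\frac{1}{K^2+\Pi_t}\right].
\end{equation}
Here $\lambda=0$, and $\Pi_{l,t}\lesssim q_\mathrm{D}^2$ are the polarization functions. Applying the steps of Appendix~\ref{sec:SELF} to $\delta H=-e^2\int_K\mathcal{U}G'$, we find the additional terms
\begin{align}\label{eq:dc}
  \delta c_\parallel&=-e^2\int_K\mathcal{U}\,\frac{k_\parallel}{p}\left[\frac{z'+(m^2+p^2r)/E}{d'^2}-\frac{1}{2Ed'}\right],\notag\\
  \delta c_\perp&=-e^2\frac mE\int_K\mathcal{U}\,\frac{k_\parallel}{p}\,\frac{E+z'}{d'^2}.
\end{align}
As in Eq.~\eqref{eq:cint}, the numerators vanish at $K=0$.

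On the Fermi surface $d'=2\mathrm{i}\mu_ek_4-2pk_\parallel-K^2$. For $K\ll\mu_e$, the angular integrals have the form $\int_{-1}^1c^n(\zeta-c)^{-n'}\mathrm{d}c$ with $\zeta\approx\mathrm{i}k_4/vk$. Since $\zeta$ stays away from $\pm1$, there is no collinear singularity, and $d'$ counts as $\mu_eK$ uniformly in $m$. Hence the region $K<K_0$ gives at most a fraction $O(K_0/\mu_e)$ of either frequency. Moreover, the leading term is odd under $(k_4,\mathbf{k})\to-(k_4,\mathbf{k})$ and cancels. Screening changes the propagator by $\lesssim q_\mathrm{D}^2/K^2(K^2+q_\mathrm{D}^2)$, so the relative correction is $O[(q_\mathrm{D}/\mu_e)^2\ln(\mu_e/q_\mathrm{D})]$.

The part of $\Pi$ which is linear in $B$ is $O(q_\mathrm{D}^2\omega_c/K)$ and odd in $K$. A soft photon couples to the spin with the amplitude $O(K/\mu_e)$ and flips the helicity with the amplitude $O(\epsilon K/\mu_e)$. This part therefore gives a correction of the same order. The same counting shows that the expansion in $B$ is governed by $\omega_c/K$. The large parameter $eB\mu_e/m^3$, which governs the vacuum and medium parts separately, does not appear in their sum.

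Finally, consider an electron at a distance $\sim T$ from the Fermi surface. The upper limit in Eq.~\eqref{eq:check} then moves by $\sim T/\mu_e$. The relative change of $c_\perp$ is $O(T/\mu_e)$, up to logarithms, plus $O(T^3/\mu_e\lambda^2)$ from the collinear term, where $\lambda\sim\omega_p$. Both are negligible under the conditions of Eq.~\eqref{eq:cond}.

\section{Collision integral for the spin density matrix\label{sec:COLL}}

In this Appendix we derive the collision terms in Eqs.~\eqref{eq:u} and~\eqref{eq:w}. We neglect the field in a single collision, since the Larmor radius $1/\omega_c$ is much larger than the wavelength of the exchanged plasmon. The splitting~\eqref{eq:H} is neglected compared with $T$.

Let an electron be deflected from $\mathbf{n}$ to $\mathbf{n}'$ by the angle $\Theta$, with the momentum transfer $q=2\mu_e\sin(\Theta/2)$ and the energy transfer $\omega\sim T\ll q$. We relate the spin bases at $\mathbf{n}$ and $\mathbf{n}'$ by the rotation about the unit normal $\mathbf{N}\parallel\mathbf{n}\times\mathbf{n}'$. The vertices for the longitudinal plasmon and for the two transverse ones are then
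\begin{equation}\label{eq:vert}
  M_l=\cos\frac\Theta2+\mathrm{i}\epsilon\sin\frac\Theta2\,\bm{\sigma}\cdot\mathbf{N},
  \quad
  M_{t1}=v,
  \quad
  M_{t2}=\mathrm{i}v\sin\frac\Theta2\,\sigma_3 .
\end{equation}
A transverse plasmon flips the helicity only with the amplitude $O(m\omega/\mu_e^2)$~\cite{Dvo16}, which is negligible.

We linearize the matrix collision integral~\cite{SigRaf93} in $\Phi=\bm{\phi}\cdot\bm{\sigma}$ and average it over the energy with the weight $-\partial f/\partial E$. This gives
\begin{equation}\label{eq:St}
  \dot\Phi(\mathbf{n})=-\sum_a\int\mathrm{d}W_a\left[\tfrac12\{M_a^\dagger M_a,\Phi(\mathbf{n})\}-M_a^\dagger\Phi(\mathbf{n}')M_a\right],
\end{equation}
where an average over the azimuth of $\mathbf{n}'$ is implied, and
\begin{equation}
  \mathrm{d}W_a=\frac\alpha\pi\,q\,\mathrm{d}q\int_{-\infty}^\infty\mathrm{d}\omega\,
  \frac{\omega\,\rho_a(\omega,q)}{4T\sinh^2(\omega/2T)} .
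\end{equation}
The spectral densities of plasmons, Landau damped by protons and electrons, are~\cite{HeiPet93}
\begin{equation}
  \rho_l=\frac{4\alpha(M^2+\mu_e^2)\,\omega}{q\,(q^2+q_\mathrm{D}^2)^2},
  \quad
  \rho_t=\frac{2\Lambda^3q}{q^6+\Lambda^6},
  \quad
  \Lambda^3=2\alpha\mu_e^2\omega .
\end{equation}
A spin polarization of the target electrons affects Eq.~\eqref{eq:St} only at higher order in $\Theta$.

We define $D_{l,t}=\frac14\int\Theta^2\,\mathrm{d}W_{l,t}$ with $\Theta\approx q/\mu_e$. Eq.~\eqref{eq:D} follows from
\begin{equation}
  \int_0^\infty\!\frac{q^2\mathrm{d}q}{(q^2+q_\mathrm{D}^2)^2}=\frac{\pi}{4q_\mathrm{D}},
  \quad
  \int_0^\infty\!\frac{q^4\mathrm{d}q}{q^6+\Lambda^6}=\frac{\pi}{3|\Lambda|},
  \quad
  \int_0^\infty\!\frac{t^n\mathrm{d}t}{4\sinh^2(t/2)}=\Gamma(n+1)\zeta(n).
\end{equation}

The operator in Eq.~\eqref{eq:St} is symmetric. Its quadratic form is $Q=\frac14\sum_a\langle\int\mathrm{d}W_a\|\Phi(\mathbf{n}')M_a-M_a\Phi(\mathbf{n})\|^2\rangle$, where $\|X\|^2=\mathrm{Tr}\,X^\dagger X$. We write $\bm{\phi}=u\mathbf{n}+\mathbf{w}$, with $\mathbf{w}$ tangent to the sphere, and expand in $\Theta$:
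\begin{equation}\label{eq:Q}
  Q=\Big\langle D_l\sum_{i=1,2}\left[(\nabla_iu-\epsilon w_i)^2+(\nabla_i\mathbf{w}+\epsilon u\,\mathbf{e}_i)^2\right]
  +D_t\left[(\nabla u)^2+(\nabla\mathbf{w})^2+2\mathbf{w}^2\right]\Big\rangle .
\end{equation}
Here $\mathbf{e}_i$ are tangent unit vectors and $\nabla_i$ is the covariant derivative on the sphere. The last term comes from $M_{t2}$.

For axially symmetric states, the variation of Eq.~\eqref{eq:Q} at $\epsilon=0$ gives the diffusion term in Eq.~\eqref{eq:u} and the operator $\mathcal{C}$. The term $2\epsilon^2D_lu^2$ gives $\Gamma_c$, and the term $\epsilon^2D_l\mathbf{w}^2$ is negligible. The cross term, $-4\epsilon D_l\langle\mathbf{w}\cdot\nabla u\rangle$, vanishes for a uniform $u$ and so does not affect Eq.~\eqref{eq:Gf}. In Eq.~\eqref{eq:sink} it is smaller than the precession term by a power of $D/\Omega_\parallel$. We have therefore dropped it.

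\section{Solution of the kinetic equation near the resonance\label{sec:LAYER}}

In this Appendix we solve Eq.~\eqref{eq:w} in a thin layer around $x_0$ without the diffusion approximation. Within the layer we can set $s=s_0=\sqrt{1-x_0^2}$ and $u=u_0$, and drop $\dot w$. The collision integral~\eqref{eq:St} is translationally invariant there:
\begin{equation}
  \mathcal{C}e^{\mathrm{i}kx}=\Psi(k)e^{\mathrm{i}kx},
  \quad
  \Psi(k)=\int(\mathrm{d}W_l+\mathrm{d}W_t)\left[1-J_0(ks_0\Theta)\right].
\end{equation}
One has $0\leq\Psi(k)\leq Ds_0^2k^2$, and the diffusion approximation corresponds to the upper bound.

The solution of $(\mathcal{C}-\mathrm{i}\Delta)w=-\mathrm{i}\Omega_\perp s_0u_0$ is
\begin{equation}
  w=-\mathrm{i}\Omega_\perp s_0u_0\int_0^\infty\mathrm{d}\tau\,R(\tau)\,e^{\mathrm{i}\Omega_\parallel(x-x_0)\tau},
  \quad
  R(\tau)=\exp\left[-\int_0^\tau\Psi(\Omega_\parallel\tau')\,\mathrm{d}\tau'\right].
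\end{equation}
Indeed, $\mathcal{C}-\mathrm{i}\Delta$ acts on the integrand as $-\partial_\tau$. The loss of the imbalance in the layer is
\begin{equation}\label{eq:weight}
  \int\mathrm{d}x\;\Omega_\perp s_0\,\mathrm{Im}\,w=-\frac{\pi\Omega_\perp^2s_0^2}{\Omega_\parallel}\,R(0)\,u_0=-2\Gamma_ru_0 .
\end{equation}
Only $R(0)=1$ enters Eq.~\eqref{eq:weight}, so the result is independent of the scattering law. If the energy dependence of $w$ is kept, $\Psi$ becomes an operator in the energy and $R$ an ordered exponential, and again $R(0)=1$.

The width of the layer is determined by $\Psi(1/\delta)\sim\Omega_\parallel\delta$. The layer must not reach the pole of the Fermi sphere, that is $\delta\ll1-x_0$. Also, $u$ must be nearly constant across it. This requires the local loss rate $\Gamma_r/\delta$ to be small compared with the escape rate $\Omega_\parallel\delta$, which is ensured by $\delta\gg\epsilon$. These are the conditions in Eq.~\eqref{eq:width}. When they hold, the last term in Eq.~\eqref{eq:u} can be replaced by a delta function of weight~\eqref{eq:weight}, which gives Eq.~\eqref{eq:sink}.

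\begin{thebibliography}{99}

\bibitem{MerPonMel15} S.~Mereghetti, J.~A.~Pons, and A.~Melatos, Space Sci. Rev. \textbf{191}, 315 (2015).
\bibitem{OhnYam14} A.~Ohnishi and N.~Yamamoto, arXiv:1402.4760.
\bibitem{DvoSem15} M.~Dvornikov and V.~B.~Semikoz, Phys. Rev. D \textbf{91}, 061301 (2015).
\bibitem{SigLei16} G.~Sigl and N.~Leite, JCAP \textbf{01}, 025 (2016).
\bibitem{GraKapRed15} D.~Grabowska, D.~B.~Kaplan, and S.~Reddy, Phys. Rev. D \textbf{91}, 085035 (2015).
\bibitem{Dvo16} M.~Dvornikov, \emph{Relaxation of the chiral imbalance and the generation of magnetic fields in magnetars}, arXiv:1510.06228.
\bibitem{SenVai25} S.~Sen and V.~Vaidya, arXiv:2510.00114.
\bibitem{HarSen26} S.~P.~Harris and S.~Sen, arXiv:2602.21294.
\bibitem{HanYam22} S.~Hanai and N.~Yamamoto, arXiv:2203.16133.
\bibitem{Boy21} A.~Boyarsky, V.~Cheianov, O.~Ruchayskiy, and O.~Sobol, arXiv:2007.13691; arXiv:2008.00360.
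\bibitem{SkoBel26} V.~A.~Skoutnev and A.~M.~Beloborodov, arXiv:2603.07715.
\bibitem{DehPon25} C.~Dehman and J.~A.~Pons, \emph{Magnetar field dynamics shaped by chiral anomalies and helicity} (2025).
\bibitem{Deh26} C.~Dehman, arXiv:2605.08068.
\bibitem{GorMirSho09} E.~V.~Gorbar, V.~A.~Miransky, and I.~A.~Shovkovy, arXiv:0904.2164.
\bibitem{Gor13} E.~V.~Gorbar, V.~A.~Miransky, I.~A.~Shovkovy, and X.~Wang, arXiv:1306.3245.
\bibitem{Xia14} L.~Xia, E.~V.~Gorbar, V.~A.~Miransky, and I.~A.~Shovkovy, arXiv:1408.1976.
\bibitem{DyaPer72} M.~I.~D'yakonov and V.~I.~Perel', Sov. Phys. Solid State \textbf{13}, 3023 (1972).
\bibitem{FabDas98} J.~Fabian and S.~Das~Sarma, Phys. Rev. Lett. \textbf{81}, 5624 (1998).
\bibitem{LimMar88} C.-S.~Lim and W.~J.~Marciano, Phys. Rev. D \textbf{37}, 1368 (1988); E.~Kh.~Akhmedov, Phys. Lett. B \textbf{213}, 64 (1988).
\bibitem{ZrTe26} \emph{Chiral magnetic conductivity of Dirac semimetals from weak field to the quantum limit: chirality relaxation with many Landau levels and application to ZrTe$_5$}, arXiv:2612.46377.
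\bibitem{BayPet91} G.~Baym and C.~Pethick, \emph{Landau Fermi-Liquid Theory} (Wiley, New York, 1991).
\bibitem{BayPetPin69} G.~Baym, C.~Pethick, and D.~Pines, Nature \textbf{224}, 674 (1969).
\bibitem{HeiPet93} H.~Heiselberg and C.~J.~Pethick, Phys. Rev. D \textbf{48}, 2916 (1993); P.~S.~Shternin and D.~G.~Yakovlev, Phys. Rev. D \textbf{75}, 103004 (2007).
\bibitem{Vil80} A.~Vilenkin, Phys. Rev. D \textbf{22}, 3067 (1980).
\bibitem{Dvo16b} M.~Dvornikov, Phys. Lett. B \textbf{760}, 406 (2016).
\bibitem{KapRedSen17} D.~B.~Kaplan, S.~Reddy, and S.~Sen, Phys. Rev. D \textbf{96}, 016008 (2017).
\bibitem{SonSpi13} D.~T.~Son and B.~Z.~Spivak, Phys. Rev. B \textbf{88}, 104412 (2013).
\bibitem{SigRaf93} G.~Sigl and G.~Raffelt, Nucl. Phys. B \textbf{406}, 423 (1993).

\end{thebibliography}

\end{document}
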